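\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Warning}{Warning}

\newcommand{\Grc}{\mathtt{Grc}}
\newcommand{\ggGrc}{\mathtt{ggGrc}}
\newcommand{\Tr}{\mathtt{Tr}}
\newcommand{\Whe}{\mathtt{Whe}}
\newcommand{\RTr}{\mathtt{RTr}}
\newcommand{\SRTr}{\mathtt{SRTr}}
\newcommand{\ttO}{\mathtt{O}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\Min}{\mathfrak{M}}
\newcommand{\term}{\mathsf{1}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\vskip .5em\noindent\textbf{#1}}

\begin{document}

\title[Minimal models by erasing a tube]
{Minimal models for graph-related (hyper)operads by erasing a tube}
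\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Batanin, Markl and Obradovi\'c
on the minimal models of terminal operads in operadic categories of
graphs. Acyclicity comes from an operator that erases one tube of a
nested graph. No polytopes, spectral sequences or Gr\"obner bases are
used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In the theory of operadic categories~\cite{duodel}, modular, cyclic and
ordinary operads, as well as wheeled properads, are algebras over the
terminal operad $\term_\ttO$ of a suitable category $\ttO$ of graphs.
Their strongly homotopy versions are algebras over the minimal model of
$\term_\ttO$. Batanin, Markl and Obradovi\'c~\cite{BMO} determined this
model for the category $\Grc$ of connected graphs and for five related
categories. It has one generator for each graph with at least one edge,
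and its differential sums over the contractions of connected subgraphs.
The difficulty lies in showing that it is a resolution.

\head{The aim} of this note is to prove their result, for all six
categories, directly from the definition of an operad. The statements
are Theorems~\ref{main} and~\ref{others}. The homological argument is
the proof of Lemma~\ref{key}, and the rest sets up the objects involved.
We import only definitions.

\head{Comparison with earlier proofs.}
Non-symmetric operads were treated by van der Laan~\cite{laan} and cyclic
operads by Obradovi\'c~\cite{JO}. For general graphs we know four
arguments. The last three are phrased as the Koszulity of a
groupoid-colored operad or of a Feynman category.

The proof in~\cite{BMO} matches a basis of each component with the faces
of a hypergraph polytope and invokes a convex realization of that
polytope. A diamond property is then used to orient the faces so that
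the cellular differential becomes the operadic one.

Stoeckl~\cite{St} develops Gr\"obner bases for groupoid-colored operads.
They apply to structures based on connected graphs and also to props.

The simplest earlier proof known to us is that of Kaufmann and
Ward~\cite{KW}. They filter the complex by the number of edges in the
graph that labels the root. They compute the first page of the spectral
sequence by induction, and then identify its differential with the
boundary operator of a simplex.

The closest proof to ours is Ward's~\cite[Theorem~3.14]{ward}. He uses
the complex of nestings of a graph, which is ours up to a shift and a
determinant twist, and retracts it onto the complex of a graph with one
edge fewer by an explicit projection and homotopy. We owe to him both
the complex and the induction, and the statement of Lemma~\ref{key} is
in substance his inductive step. Our contribution is the proof of that
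step. We pass to the cokernel, so no projection is needed. We allow a
nilpotent error, so the homotopy has a single term. All the pieces into
which we cut the cokernel are cones, so, in contrast with~\cite{KW},
there is no first page to compute and no induced differential to
identify.

\head{Method.}
Each component of the model has a basis of nestings, which are families
of compatible connected sets of edges, called tubes. The differential
adds a tube. Fix an edge $e$ whose complement is a tube. The nestings
containing that complement span the complex of a smaller graph. In the
other nestings, freeze the tubes that avoid $e$. Among the tubes that
contain $e$ and are compatible with the frozen ones there is a smallest,
and the homotopy erases it.

The auxiliary ideas are known. Our tubes are those of Carr and
Devadoss~\cite{CD} for the line graph. Free objects are described by
nestings in~\cite{ward,DKL}, and by the equivalent constructs
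in~\cite{BMO}. Operadic categories without orderings are studied
in~\cite{cloven}. Adding or erasing a distinguished element is the usual
contraction of a cone, and a standard source of matchings in discrete
Morse theory~\cite{forman}.

\head{Limitations.}
We use the fact that every tube may be contracted, and do not claim the
generality of~\cite{KW}, which covers all cubical Feynman categories. We
also say nothing about the convex realizations that serve as a tool
in~\cite{BMO}.

\head{Plan of the paper.}
Section~\ref{s1} describes operads and free operads in terms of tubes.
Section~\ref{s2} proves the theorem for $\Grc$, and Section~\ref{s3}
treats the remaining categories.

\head{Conventions.}
We work with homologically graded modules over a commutative ring
$\Bbbk$ and use the Koszul sign rule. In~\cite{BMO}, $\Bbbk$ is a field
of characteristic zero. The symbol $|x|$ stands for the degree of an
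element or the cardinality of a set. The terminal operad has $\Bbbk$ in
each component, and its compositions are the multiplication of $\Bbbk$.

\section{Recollections}\label{s1}

\subsection{Tubes and nestings}\label{tubes}
A \emph{graph} $\Gamma$ consists of finite sets of vertices and flags, a
map attaching each flag to a vertex, and an involution on the flags.
The fixed flags are the \emph{legs} and the two-element orbits are the
\emph{edges}. We write $E=E(\Gamma)$ for the set of edges. All graphs
are connected, and loops and multiple edges are allowed. A
\emph{corolla} is a graph without edges.

A \emph{tube} is a nonempty set $t\subseteq E$ that spans a connected
subgraph. It is \emph{proper} if $t\ne E$. The graph $\Gamma|t$ has the
vertices of $t$ and all flags attached to them; its edges are those in
$t$, and its other flags are legs. The graph $\Gamma/t$ is obtained by
contracting $t$ to a vertex $v_t$, and its set of edges is
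$E\setminus t$.

Two tubes \emph{touch} if they have a common vertex, and are
\emph{separated} otherwise. They are \emph{compatible} if they are
separated or one contains the other.

\begin{definition}
A \emph{nesting} of a graph $\Gamma$ with $E\neq\emptyset$ is a set $N$
of pairwise compatible tubes such that $E\in N$. For $t\in N$, the
\emph{piece} $\Gamma_{N,t}$ is obtained from $\Gamma|t$ by contracting
the maximal members of $N$ strictly contained in $t$.
\end{definition}

These maximal members are pairwise separated and $t$ is connected, so
every piece has an edge. Each edge of $\Gamma$ lies in exactly one
piece, that of the smallest member of $N$ containing it.

Let $t$ be a proper tube. For a tube $s$ of $\Gamma/t$ let $\tilde s$ be
its preimage in $\Gamma$, that is, $s\cup t$ if $v_t$ is a vertex of
$s$, and $s$ otherwise. The map $s\mapsto\tilde s$ preserves and
reflects inclusion and separation. It is a bijection onto the set of
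tubes of $\Gamma$ that strictly contain $t$ or are separated from $t$.
Hence
\begin{equation}\label{link}
\{\text{tubes compatible with }t\}
=\{\tilde s\mid s\text{ a tube of }\Gamma/t\}\sqcup
\{\text{tubes of }\Gamma|t\},
\end{equation}
and each tube of the first kind is compatible with each tube of the
second. Therefore
\begin{equation}\label{graft}
(N',N'')\longmapsto\{\tilde s\mid s\in N'\}\sqcup N''
\end{equation}
is a bijection from pairs of nestings of $\Gamma/t$ and $\Gamma|t$ to
nestings of $\Gamma$ containing $t$. It does not change the pieces.

\subsection{Operads in the operadic category of graphs}\label{operads}
We spell out the definitions of~\cite[Section~3]{BM1} and
\cite[Section~1.2]{BM2} in the case at hand. An \emph{ordering} of a
graph consists of linear orders on the vertices, on the flags at each
vertex, and on the legs. The objects of $\Grc$ are ordered graphs. Its
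isomorphisms are the isomorphisms of graphs that respect the order of
the legs.

An \emph{elementary morphism} $\phi:\Gamma\to\Gamma/t$ is the
contraction of a tube, with fiber $\Gamma|t$, where the three orderings
are related as follows. The legs of $\Gamma|t$ are ordered as the flags
at $v_t$, and $\Gamma$ carries the \emph{inserted} ordering: the
vertices of $\Gamma|t$ replace $v_t$ as an interval, the flags at each
vertex are ordered as in $\Gamma/t$ or $\Gamma|t$, and the legs are
ordered as in $\Gamma/t$.

As in~\cite{BMO}, a \emph{$\Grc$-operad} means a $1$-connected strictly
unital Markl operad \cite[Definitions~1.8 and~1.9]{BM2}. This is a
presheaf $P$ on the isomorphisms of $\Grc$, constant with value $\Bbbk$
on corollas, with a product
$\circ_\phi:P(\Gamma/t)\ot P(\Gamma|t)\to P(\Gamma)$ for each elementary
morphism. The axioms are the following.

\smallskip\noindent
\emph{Unitality.} If $t=E$, so that $\Gamma|t$ is $\Gamma$ with its legs
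reordered, then $P(\Gamma|t)=P(\Gamma)$ and $1\circ_\phi y=y$.

\smallskip\noindent
\emph{Equivariance.} The products commute with the action of any pair of
isomorphisms that forms a commutative square with two elementary
morphisms. The action on the fiber is that of the induced isomorphism.

\smallskip\noindent
\emph{Associativity.} Index each product by its tube. Whenever all the
contractions involved are elementary,
\begin{align}
(x\circ_{t\setminus s}y)\circ_s z&=x\circ_t(y\circ_s z)
&&\text{if } s\subsetneq t,\label{seq}\\
(x\circ_t y)\circ_s z&=(-1)^{|y||z|}(x\circ_s z)\circ_t y
&&\text{if $s$ and $t$ are separated.}\label{par}
\end{align}

A \emph{collection} is a presheaf on the groupoid of graphs with at
least one edge and all their isomorphisms. The next lemma lets us forget
the orderings.

\begin{lemma}\label{unordered}
$\Grc$-operads are equivalent to collections $P$ with products
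\[
\circ_t:P(\Gamma/t)\ot P(\Gamma|t)\longrightarrow P(\Gamma),
\qquad t\text{ a proper tube of }\Gamma,
\]
that are natural in $(\Gamma,t)$ and satisfy \eqref{seq}
and~\eqref{par}.
\end{lemma}

\begin{proof}
Let $P$ be a $\Grc$-operad. By unitality, $P(\Gamma)$ does not depend on
the order of the legs of $\Gamma$. Neither does the action of an
isomorphism, by equivariance with $t=E$, nor does $\circ_\phi$, by
\eqref{seq} with $t=E$ and $x=1$. So all isomorphisms of graphs act, and
$P$ gives a collection.

Given $(\Gamma,t)$, choose orderings that make the contraction $\phi$
elementary, and put $\circ_t:=\circ_\phi$. Two choices may be assumed to
order the legs of $\Gamma$ in the same way. The identity maps of
$\Gamma$ and $\Gamma/t$ then form a square to which equivariance
applies. Thus $\circ_t$ is well defined, and it is natural for the same
reason. Every instance of \eqref{seq} or \eqref{par} is realized by
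elementary morphisms: order the graph in which both tubes are
contracted, and insert orderings of the two fibers.

Conversely, given the products $\circ_t$, define $\circ_\phi$ to be
$\circ_t$ if $t$ is proper, and by unitality if $t=E$. The axioms hold by
assumption, and the two constructions are mutually inverse.
\end{proof}

\subsection{Free operads}
The free operad functor $\Free$ is the left adjoint of the forgetful
functor to collections. Tensor products indexed by a set are unordered,
with the Koszul sign rule.

\begin{proposition}\label{free}
For a collection $A$ and a graph $\Gamma$ with at least one edge,
\begin{equation}\label{F}
\Free(A)(\Gamma)=\bigoplus_{N}\ \bigotimes_{t\in N}A(\Gamma_{N,t}),
\end{equation}
where $N$ runs over the nestings of $\Gamma$. The product $\circ_t$
concatenates tensors along~\eqref{graft}.
\end{proposition}

\begin{proof}
These formulas define an operad. Indeed, taking preimages of tubes is
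transitive, so the two sides of \eqref{seq} or \eqref{par} are the same
tensor in the same summand.

Let $f:A\to P$ be a map of collections into an operad. We extend it to
the summand of $N$ by induction on $|N|$. The summand of $\{E\}$ is
$A(\Gamma)$. For any other $N$ choose a proper $t\in N$. Then $\circ_t$
identifies the summand of $N$ with the tensor product of the summands of
two smaller nestings, and we are forced to put
$f(a\circ_t b):=f(a)\circ_t f(b)$.

Suppose that $s\in N$ is another proper tube. Up to exchanging $s$ and
$t$, the summand of $N$ is spanned by the triple products in \eqref{seq}
or in~\eqref{par}. By induction, the definitions using $s$ and $t$ send
such a product to the two sides of the same axiom for $f(x),f(y),f(z)$
in $P$. So the extension does not depend on the choice. It is therefore
natural and preserves all products.
\end{proof}

\section{Minimal model for $\term_\Grc$}\label{s2}

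\subsection{The model}
A \emph{derivation} of degree $-1$ of an operad is a degree $-1$
endomorphism $\pa$ of its collection such that
$\pa(x\circ_t y)=\pa x\circ_t y+(-1)^{|x|}x\circ_t\pa y$. On a free
operad it is determined by its values on the generators.

\begin{definition}
A \emph{minimal model} of a dg operad $P$ is a map of dg operads
$(\Free(A),\pa)\to P$ that is a homology isomorphism in each component,
where $\pa(A)$ lies in the summands of \eqref{F} with $|N|\ge2$.
\end{definition}

Let $\det(X)$ be the top exterior power of the free module on a finite
set $X$. The generating collection is $D(\Gamma):=\det(E)$, placed in
degree $|E|-1$. For $\mu\in D(\Gamma)$ and a proper tube $t$, write
$\mu=\mu'_t\wedge\mu''_t$ with $\mu'_t\in\det(E\setminus t)$ and
$\mu''_t\in\det(t)$. Put
\begin{equation}\label{d}
\pa\mu:=\sum_{t\text{ proper}}(-1)^{|E\setminus t|-1}\,
\mu'_t\circ_t\mu''_t .
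\end{equation}
If $\Gamma$ has a single edge $e$, then $D(\Gamma)$ has the canonical
generator $e$, of degree $0$. Let $\rho:\Free(D)\to\term_\Grc$ be the
operad map that sends these generators to $1$ and the generators of
positive degree to $0$.

\begin{theorem}[Batanin--Markl--Obradovi\'c]\label{main}
Formula \eqref{d} extends to a derivation of $\Free(D)$ with $\pa^2=0$,
and $\rho:\Min_\Grc:=(\Free(D),\pa)\to\term_\Grc$ is a minimal model.
\end{theorem}

\begin{Warning}
The exponent in \eqref{d} is the degree of the first factor. The version
of~\cite{BMO} dated October 17, 2022 prints the degree of $\mu$ in its
place. We read this as a misprint: that sign would give $\pa^2\neq0$ on
graphs with three edges, and the computation of $\pa(a\wedge b)$
in~\cite{BMO} agrees with~\eqref{d}.
\end{Warning}

\subsection{The differential as a multiplication}
Let $\Lambda_\Gamma$ be the exterior algebra on the edges of $\Gamma$,
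in degree $1$, and on symbols $\theta_t$ of degree $-1$, one for each
tube, modulo the relations $\theta_s\theta_t=0$ for incompatible $s$ and
$t$. The assignment
\[
\bigotimes_{t\in N}\mu_t\longmapsto\prod_{t\in N}(\theta_t\,\mu_t),
\qquad\mu_t\in D(\Gamma_{N,t}),
\]
is well defined, because $\theta_t\mu_t$ has the degree that $\mu_t$ has
in $D$. It identifies $\Free(D)(\Gamma)$ with the span of the monomials
divisible by $\theta_E$ and by all the edges. Up to sign there is one
such nonzero monomial for each nesting, and they form a basis. The
operad product becomes $x\circ_t y=\tilde x\,y$, where $\tilde x$ is $x$
with each $\theta_s$ replaced by $\theta_{\tilde s}$.

\begin{lemma}\label{mult}
Left multiplication by $\Theta_\Gamma:=\sum_t\theta_t$, the sum over all
tubes of $\Gamma$, is a derivation of $\Free(D)$. It extends \eqref{d}
and has square zero.
\end{lemma}

\begin{proof}
Every $y\in\Free(D)(\Gamma|t)$ is divisible by $\theta_t$, so
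\eqref{link} gives the derivation rule
\[
\Theta_\Gamma\,\tilde x\,y
=(\widetilde\Theta_{\Gamma/t}\,\tilde x)\,y
+(-1)^{|x|}\,\tilde x\,(\Theta_{\Gamma|t}\,y).
\]
On generators we recover \eqref{d}, since $\theta_E^2=0$ and, for proper
$t$,
\[
\theta_t\,\theta_E\,\mu
=(-1)^{|E\setminus t|-1}(\theta_E\,\mu'_t)(\theta_t\,\mu''_t).
\]
Finally, $\Theta_\Gamma^2=0$ in an exterior algebra.
\end{proof}

\subsection{Erasing a tube}
We now compare a graph with a graph that has one edge fewer.

\begin{lemma}\label{key}
Let $e$ be an edge of $\Gamma$ such that $E':=E\setminus\{e\}$ is a
tube. Then
\[
\iota:\Min_\Grc(\Gamma|E')\longrightarrow\Min_\Grc(\Gamma),
\qquad\iota(y):=e\circ_{E'}y,
\]
is a homology isomorphism.
\end{lemma}

\begin{proof}
The generator $e\in D(\Gamma/E')$ is a cycle of degree $0$, so $\iota$
is a chain map. By \eqref{graft} it is injective, and its image is
spanned by the nestings containing $E'$. We must show that its cokernel
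$Q$, which has the remaining nestings as a basis, is acyclic.

Decompose $Q=\bigoplus_S Q_S$ according to the set $S$ of those tubes of
a nesting that do not contain $e$. Note that $E'\notin S$. Write
$\pa=\pa_0+\pa_1$, where $\pa_0$ multiplies by
$\sum_{t\not\ni e}\theta_t$ and $\pa_1$ by $\sum_{t\ni e}\theta_t$. Then
$\pa_1$ preserves each $Q_S$, while $\pa_0$ raises $|S|$ by one.

Fix $S$, and let $\tau$ be the union of $\{e\}$ with the maximal members
of $S$ that touch $\{e\}$. The maximal members of $S$ are pairwise
separated, and the tube $\tau$ has the following properties.
\begin{itemize}
\item[(a)] \emph{It is compatible with all members of $S$.} Indeed, each
maximal member either lies in $\tau$ or is separated from it.
\item[(b)] \emph{It lies in every tube $t\ni e$ compatible with all
members of $S$.} Indeed, a member of $S$ that touches $\{e\}$ touches
$t$ and does not contain $t$, so it lies in $t$.
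\item[(c)] \emph{It is proper.} Otherwise $E'$ would be a union of
pairwise separated members of $S$. Being connected, it would be one of
them.
\end{itemize}
By (a) and (b) we may add $\tau$ to any nesting in $Q_S$, and by (c) we
may erase it. Neither operation changes $S$. Hence $Q_S$ has a basis
consisting of pairs $m,\ \theta_\tau m$, where $m$ runs over its basis
monomials without the factor $\theta_\tau$. Define
\[
h(\theta_\tau m):=m,\qquad h(m):=0 .
\]
We have $\pa_1m=\theta_\tau m+r$, where $r\in Q_S$ does not involve
$\theta_\tau$, and $\pa_1(\theta_\tau m)=-\theta_\tau r$. Thus
\[
(\pa_1h+h\pa_1)(m)=m,\qquad
(\pa_1h+h\pa_1)(\theta_\tau m)=(\theta_\tau m+r)-r=\theta_\tau m .
\]
Summing over $S$, we obtain on $Q$
\[
\pa h+h\pa=\id+(\pa_0h+h\pa_0).
\]
The operator in parentheses raises $|S|$, so it is nilpotent. The
null-homotopic chain map $\pa h+h\pa$ is therefore invertible, and $Q$
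is acyclic.
\end{proof}

\begin{example}
Let $\Gamma$ be a path with consecutive edges $e,a,b$. We write tubes as
words and omit $E$ from nestings. Three of the eleven nestings contain
$E'=ab$. Up to sign, $h$ pairs off the other eight:
\[
\{e\}\mapsto\emptyset,\qquad\{e,ea\}\mapsto\{ea\},\qquad
\{a,ea\}\mapsto\{a\},\qquad\{b,e\}\mapsto\{b\}.
\]
\end{example}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{mult}, $\Min_\Grc$ is a dg operad. Its differential is
quadratic, so the minimality condition holds.

It suffices to check $\rho\pa=0$ on generators, and for degree reasons
only on graphs with two edges $a,b$. There
$\pa(a\wedge b)=a\circ_{\{b\}}b-b\circ_{\{a\}}a$, which $\rho$ sends to
$1-1=0$.

We show by induction on $|E|$ that $\rho(\Gamma)$ is a homology
isomorphism. For $|E|\le1$ it is the identity of $\Bbbk$. For $|E|\ge2$
choose a maximal proper tube $E'$. Since $\Gamma$ is connected, some
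edge $e\notin E'$ touches $E'$, and $E'\cup\{e\}=E$ by maximality. So
Lemma~\ref{key} applies. As $\rho(e)=1$, we have
\[
\rho(\Gamma)\circ\iota=\rho(\Gamma|E').
\]
Both $\iota$ and $\rho(\Gamma|E')$ are homology isomorphisms, hence so
is $\rho(\Gamma)$.\qed

\section{Other cases}\label{s3}

The objects of the other five categories in~\cite{BMO} are graphs with
some structure, together with an \emph{admissible} ordering. In each
case the structure passes to $\Gamma|t$ and $\Gamma/t$ for every tube
$t$, compatibly with iterated restrictions and contractions.

\begin{itemize}
\item $\ggGrc$, for modular operads. Each vertex has a genus in
$\mathbb N$. The genus of $v_t$ is the total genus of $\Gamma|t$, namely
its first Betti number plus the genera of its vertices. Contractions
preserve the total genus.
\item $\Tr$, for cyclic operads. The graph is a tree.
\item $\Whe$, for wheeled properads. Each flag is marked as an input or
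an output, and each edge has one flag of each kind. Flags keep their
marks in $\Gamma|t$ and $\Gamma/t$.
\item $\RTr$, for ordinary operads. The graph is a tree with a
distinguished leg, the root. Each vertex then has one \emph{outgoing}
flag, which points to the root. The root of $\Gamma/t$ is that of
$\Gamma$, and the root of $\Gamma|t$ is the outgoing flag of $v_t$.
\item $\SRTr$, also for ordinary operads. The structure is the same as
for $\RTr$.
\end{itemize}

In the first three cases all orderings are admissible. For $\RTr$, the
root must come first among the legs and the outgoing flag must come
first at each vertex. For $\SRTr$ one requires in addition that $v<u$
whenever $v\neq u$ lies on the path from $u$ to the root. Isomorphisms
must preserve the structure. With these changes, elementary morphisms,
operads and collections are as in Subsection~\ref{operads}.

\begin{theorem}[Batanin--Markl--Obradovi\'c]\label{others}
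Let $\ttO$ be one of $\ggGrc$, $\Tr$, $\Whe$, $\RTr$ and $\SRTr$. The
free $\ttO$-operad on the collection $D$, with the differential
\eqref{d} and the map $\rho$ defined as above, is a minimal model of
$\term_\ttO$.
\end{theorem}

\begin{proof}
Orderings entered the argument only in Lemma~\ref{unordered}, whose
proof uses three facts about them.
\begin{itemize}
\item[(i)] Each admissible order of the legs extends to an admissible
ordering.
\item[(ii)] Any two admissible orders of the legs occur as the order of
the legs and the order of the flags of an admissibly ordered corolla.
\item[(iii)] For an admissible ordering of $\Gamma/t$, the order of the
flags at $v_t$ is an admissible order of the legs of $\Gamma|t$, and
inserting any admissible extension of it gives an admissible ordering of
$\Gamma$.
\end{itemize}
These need checking only for rooted trees. For (i), put the outgoing
flags first and list the vertices by increasing distance from the root.
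For (ii), both conditions on a corolla say that the root comes first.
For $\RTr$, (iii) holds because restriction and contraction do not
change which flags are outgoing. For $\SRTr$, suppose also that
$v\neq u$ lies on the path from $u$ to the root. If both are vertices of
$t$, they are in the same relation in $\Gamma|t$. Otherwise their images
in $\Gamma/t$ are distinct and in the same relation. In either case
$v<u$ in the inserted ordering.

Thus Lemma~\ref{unordered} holds for $\ttO$, with structured graphs in
place of graphs. A structured graph has the same tubes and nestings as
its underlying graph. The proofs of Proposition~\ref{free} and of the
results of Section~\ref{s2} therefore apply word for word.
\end{proof}

\begin{thebibliography}{99}

\bibitem{duodel}
M.~Batanin and M.~Markl,
Operadic categories and duoidal Deligne's conjecture.
\emph{Adv. Math.} 285:1630--1687, 2015.

\bibitem{BM1}
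M.~Batanin and M.~Markl,
Operadic categories as a natural environment for Koszul duality.
\emph{Compositionality} 5(3), 2023. \texttt{arXiv:1812.02935}.

\bibitem{BM2}
M.~Batanin and M.~Markl,
Koszul duality for operadic categories.
\emph{Compositionality} 5(4), 2023. \texttt{arXiv:2105.05198}.

\bibitem{BMO}
M.~Batanin, M.~Markl and J.~Obradovi\'c,
Minimal models for graph-related (hyper)operads.
\texttt{arXiv:2002.06640}, version dated October 17, 2022.

\bibitem{CD}
M.P.~Carr and S.L.~Devadoss,
Coxeter complexes and graph-associahedra.
\emph{Topology Appl.} 153(12):2155--2168, 2006.

\bibitem{DKL}
V.~Dotsenko, A.~Keilthy and D.~Lyskov,
Reconnectads. \texttt{arXiv:2211.15754}.

\bibitem{forman}
R.~Forman,
Morse theory for cell complexes.
\emph{Adv. Math.} 134(1):90--145, 1998.

\bibitem{KW}
R.M.~Kaufmann and B.C.~Ward,
Koszul Feynman categories. \texttt{arXiv:2108.09251}.

\bibitem{laan}
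P.~van der Laan,
Coloured Koszul duality and strongly homotopy operads.
\texttt{arXiv:math/0312147}.

\bibitem{cloven}
M.~Markl,
Cloven operadic categories: An approach to operadic categories with
cardinalities in finite unordered sets.
\emph{Compositionality} 7(5), 2025.

\bibitem{JO}
J.~Obradovi\'c,
Combinatorial homotopy theory for operads. \texttt{arXiv:1906.06260}.

\bibitem{St}
K.~Stoeckl,
Koszul operads governing props and wheeled props.
\texttt{arXiv:2308.08718}.

\bibitem{ward}
B.C.~Ward,
Massey products for graph homology. \texttt{arXiv:1903.12055}.

\end{thebibliography}

\end{document}
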